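\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}

\newcommand\pv[1]{\mathsf{#1}}
\newcommand\V{\pv V}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\J{\mathcal J}
\newcommand\R{\mathcal R}

\begin{document}

\title{Locality of finitely generated pseudovarieties of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite monoid can generate a local pseudovariety only if it is completely regular. For every other finite monoid, the global has infinite vertex rank. In particular, a finite aperiodic monoid generates a local pseudovariety if and only if it is a nontrivial band. In a class of completely regular monoids containing the orthogroups and the bands of abelian groups, we characterize locality by one pseudoidentity, and both outcomes occur. We also show that the bideterministic closure preserves the locality of finitely generated pseudovarieties, but does not preserve locality in general.
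\end{abstract}

\maketitle

\section{Introduction}

Tilson's delay theorem~\cite{Til} reduces membership in the semidirect product $\V*\pv D$ to membership of a finite category in the global $g\V$. It is most useful when $\V$ is \emph{local}, that is, when membership in $g\V$ can be tested on local monoids. The next best situation is that $g\V$ has \emph{finite vertex rank}: it is defined by pseudoidentities over graphs with boundedly many vertices (see~\cite{AlmS}). Locality has been proved, mostly by separate arguments, for orthogroups~\cite{JS}, completely regular monoids~\cite{Jon}, $\pv{DS}$~\cite{JT}, $\pv{DG}$~\cite{Kad}, $\pv{DH}\cap\pv{ECom}$~\cite{CE} and $\pv{ZG}$~\cite{AP}, among others.

In this paper we ask which finite monoids generate a local pseudovariety. Our main result, Theorem~\ref{t:main}, is that \emph{if a finite monoid is not completely regular, then the global of the pseudovariety it generates has infinite vertex rank}. This remains true after taking the join with any pseudovariety of completely regular monoids. It settles the question for all aperiodic monoids and, more generally, for all monoids whose idempotents generate an aperiodic submonoid: the local pseudovarieties come exactly from the nontrivial orthogroups.

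The commutative case of Theorem~\ref{t:main} is due to Almeida and Azevedo~\cite{AA}. Steinberg~\cite{Ste} found several intervals of pseudovarieties of infinite vertex rank, including some above the Brandt monoid. Our proof borrows two ideas from the study of finite bases. Outside $\pv{DS}$ we use a substitution of M.~Sapir~\cite{Sap}. Inside $\pv{DS}$ we play rigid words against the regularity of long products, as do Gusev, O.~Sapir and Volkov~\cite{GSV}.

Complete regularity is not sufficient for locality, and orthodoxy is not necessary. We introduce a pseudovariety $\pv Z$ that contains all orthogroups and all bands of abelian groups. Theorem~\ref{t:cr} shows that a nontrivial monoid of $\pv Z$ generates a local pseudovariety if and only if it satisfies one explicit pseudoidentity. This extends the theorem of Jones and Szendrei on orthogroups~\cite{JS}. We do not obtain a criterion for the completely regular monoids outside~$\pv Z$.

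Costa and Escada~\cite{CE} proved that the closure $\overline\V$ of $\V$ under bideterministic product preserves locality in the interval $[\pv{Sl},\pv{DS}\cap\pv{RS}]$, and observed that the known methods do not give preservation in general. By our main result, the restriction to that interval can be dropped when $\V$ is finitely generated. Theorem~\ref{t:closure} shows that it cannot be dropped altogether.

Section~\ref{s:prel} fixes notation. Sections~\ref{s:rec} and~\ref{s:rank} prove the main result. Sections~\ref{s:defect} and~\ref{s:cr} treat completely regular monoids, and Section~\ref{s:bd} treats the bideterministic closure.

\section{Preliminaries}\label{s:prel}

Our general references are~\cite{Alm,RS}.

\subsection{Pseudovarieties}

Pseudovarieties consist of finite monoids. We write $\pv{Sl}$ for the semilattices, $\pv{CR}$ for the completely regular monoids, and $\pv{DS}$ for the monoids whose regular $\J$-classes are subsemigroups. An \emph{orthogroup} is a completely regular monoid whose idempotents form a submonoid. A \emph{band of groups} is a completely regular monoid on which $\mathcal H$ is a congruence.

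Two words $w,w'$ are \emph{$\V$-equivalent} if $\V\models w=w'$. A function on words is \emph{$\V$-invariant} if it is constant on $\V$-equivalence classes. We call $\V$ \emph{locally finite} if there are finitely many classes over each finite alphabet. The pseudovariety $\gen M$ generated by a finite monoid $M$ is locally finite, and consists of the finite monoids that satisfy the identities of $M$. The set of letters of a word $w$ is its \emph{content} $c(w)$.

If $M\in\pv{DS}$ and $e\in M$ is idempotent, then $M_e=\{x: x\geq_\J e\}$ is a submonoid. Its minimum ideal is the $\J$-class of $e$, which is a union of groups. If $M\notin\pv{DS}$, then $\gen M$ contains the six-element Brandt monoid $B_2^1$. It then contains every finite Brandt monoid $(X\times X)\cup\{0,1\}$, where $(i,j)(k,l)$ is $(i,l)$ if $j=k$ and $0$ otherwise.

The \emph{index} of $M$ is the least $m\geq0$ such that $M\models x^m=x^{m+\omega}$. Thus $M\in\pv{CR}$ if and only if its index is at most~$1$.

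\begin{Lemma}\label{l:count}
Suppose that $\V$ contains a monoid of index $m\geq2$. Let $P$ be a finite set of words over a possibly infinite alphabet $\Sigma$. There is a homomorphism $\varphi$ from $\Sigma^*$ to a member of $\V$ such that, whenever $p\in P$ and $\varphi(q)=\varphi(p)$:
\begin{enumerate}
\item each letter occurs equally often in $p$ and $q$, or at least $m$ times in both;
\item if $\V$ is not commutative, the letters occurring exactly once come in the same order in $p$ and $q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take an element $s$ with $s^{m-1}\neq s^{m-1+\omega}$. Each of $s^0,\dots,s^{m-1}$ differs from all other powers of $s$. Let $\varphi$ be the product of the following homomorphisms, in which unmentioned letters go to $1$. For each letter occurring in $P$, one sends that letter to $s$. Another sends all letters not occurring in $P$ to $s$. In the noncommutative case, for each pair of letters occurring in $P$, one sends them to two noncommuting elements.
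\end{proof}

\subsection{Categories and globals}

Graphs are directed, and $\Gamma^*$ is the free category on the graph $\Gamma$. We view a path as a word over the set of edges. A \emph{loop} is a path with equal ends, and the loops of a category $C$ at $v$ form the \emph{local monoid} $C(v)$.

A finite category $C$ \emph{divides} a monoid $N$ if one can assign nonempty sets $\tau(x)\subseteq N$ to its morphisms so that $\tau(x)\tau(y)\subseteq\tau(xy)$, $1\in\tau(1_v)$, and distinct coterminal morphisms get disjoint sets. The \emph{global} $g\V$ consists of the categories that divide a member of $\V$, and $\ell\V$ consists of those whose local monoids lie in $\V$. The pseudovariety $\V$ is \emph{local} if $g\V=\ell\V$. When $\pv{Sl}\subseteq\V$, this is equivalent to $\V*\pv D=\mathcal L\V$~\cite{Til}.

A \emph{path identity} of $\V$ is a pair of $\V$-equivalent coterminal paths in a finite graph. Every member of $g\V$ satisfies all path identities of $\V$. If $\V$ is locally finite, then conversely every finite category satisfying them lies in $g\V$.

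We use three known facts. The pseudovariety $\pv{Sl}$ is local (Simon; see~\cite{Til}). Nontrivial pseudovarieties of groups are local~\cite{Til}. Finally, the variety defined by $x^{K+1}=x$ is local: a category whose local monoids satisfy this identity divides a monoid that satisfies it~\cite{Jon}.

Say that $\V$ is \emph{$n$-local} if a finite category belongs to $g\V$ whenever all its full subcategories with at most $n$ objects do. Local pseudovarieties are $1$-local. If $g\V$ has vertex rank at most $n$, then $\V$ is $n$-local, because a pseudoidentity over $n$ vertices is evaluated in a full subcategory with at most $n$ objects.

Let $\Phi$ be a function on the paths of $\Gamma$. Its \emph{syntactic category} is the quotient of $\Gamma^*$ that identifies coterminal paths $q,q'$ when $\Phi(rqs)=\Phi(rq's)$ for all composable $r,s$. The syntactic category of a set of paths is that of its characteristic function.

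\section{Recognition over few vertices}\label{s:rec}

Let $\Gamma$ be a finite graph with a base vertex $o$, and let $X$ be a set of vertices containing $o$. An \emph{$X$-segment} is a nonempty path that begins and ends in $X$ and has no intermediate vertex in $X$. A path with both ends in $X$ is, in a unique way, a word over the alphabet of $X$-segments.

\begin{Defi}
Let $P$ be a set of loops at $o$. We say that $\V$ \emph{recognizes $P$ over $X$} if there is a homomorphism $\varphi$, from the free monoid on the $X$-segments to a member of $\V$, such that every loop $q$ at $o$ with $\varphi(q)\in\varphi(P)$ belongs to $P$.
\end{Defi}

\begin{Lemma}\label{l:rec}
Let $\V$ be $n$-local and let $P$ be a finite set of loops at $o$. Suppose that $\V$ recognizes $P$ over every set $X\ni o$ with at most $n+1$ vertices. Then $\V$ recognizes $P$ over the set of all vertices. In particular, $\V\not\models p=pz^\omega$ for every $p\in P$ and every nonempty loop $z$ at $o$.
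\end{Lemma}

\begin{proof}
The syntactic category $C$ of $P$ is finite, because $P$ is. Let $\varphi$ recognize $P$ over $X$, and let $q,q'$ be coterminal paths with ends in $X$ and $\varphi(q)=\varphi(q')$. If $rqs$ is a loop at $o$, then $r$ and $s$ have their ends in $X$, so $\varphi(rqs)=\varphi(rq's)$. Hence $q$ and $q'$ are equal in $C$. Assigning to each morphism the set of $\varphi$-images of its representatives, we see that the full subcategory of $C$ on $X$ lies in $g\V$.

Every set of at most $n$ vertices is contained in such an $X$, so $C\in g\V$. Take a division $\tau$ of $C$ into $N\in\V$, and choose $\psi(a)\in\tau(a)$ for each edge $a$. Coterminal paths with the same image under $\psi$ are equal in $C$, so $\psi$ recognizes $P$. If $N\models p=pz^\omega$, then $pz^K\in P$ for infinitely many $K$, which is impossible.
\end{proof}

\section{Globals of infinite vertex rank}\label{s:rank}

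Throughout this section, $n$ is an arbitrary positive integer.

\subsection{The commutative case}

The next result is contained in~\cite{AA}. We include a short proof.

\begin{Prop}\label{p:com}
Let $\V$ be commutative, and suppose that the indices of its members have a maximum $m\geq2$. Then $\V$ is not $n$-local.
\end{Prop}

\begin{proof}
Let $\Gamma$ have vertex set $\mathbb Z/(n+2)$, with base vertex $0$, and with an edge $a_v\colon v\to v+1$ and a loop $t_v$ at each vertex $v$. Let $P$ be the set of loops at $0$ that use each $a_v$ exactly $m$ times and each $t_v$ exactly once. This set is finite and nonempty, and $\V\models p=p(a_0\cdots a_{n+1})^\omega$ for $p\in P$. By Lemma~\ref{l:rec}, it suffices to recognize $P$ over each $X\ni0$ with $|X|\leq n+1$.

Apply Lemma~\ref{l:count} to the alphabet of $X$-segments. Let $p\in P$, and let $q$ be a loop at $0$ with $\varphi(q)=\varphi(p)$. No segment occurs more than $m$ times in $p$; call a segment \emph{heavy} if it occurs exactly $m$ times. Heavy segments contain no $t_v$. Every segment occurs in $q$ at least as often as in $p$, and only heavy segments can occur more often.

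Suppose that some segment does. Since $p$ and $q$ are loops, the excess is a nonzero nonnegative circulation. So there is a nonempty closed path made of heavy segments, and it contains every $a_v$. Hence all $m$ occurrences in $p$ of each $a_v$ lie in heavy segments. But if $v\notin X$, then $t_v$ is immediately preceded in $p$ by $a_{v-1}$, within the same segment. This is a contradiction. Thus $p$ and $q$ use each segment equally often, and $q\in P$.
\end{proof}

\subsection{The noncommutative case inside $\pv{DS}$}

\begin{Prop}\label{p:ds}
Let $M\in\pv{DS}$. If $\V\subseteq\gen M\vee\pv{CR}$ is neither commutative nor contained in $\pv{CR}$, then $\V$ is not $n$-local.
\end{Prop}

\begin{proof}
Put $k=|M|$. The free group on generators $g_j$, $j\in\mathbb Z/2k$, is residually finite. So it has a finite quotient in which no nonempty reduced word of length at most $n+1$ is trivial. Let $\Gamma$ be the Cayley graph of this quotient, with an edge $h\to hg_j$ labelled $j$ for all $h$ and $j$. Any $n+1$ vertices induce an oriented forest.

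For $0\leq i<k$, let $T_i$ be the set of paths of length two whose labels $j,j'$ satisfy $j'-j\in\{2i,2i+1\}$. These sets are disjoint. Let $\Lambda_i$ be the graph whose vertices are the edges of $\Gamma$ and whose edges are the members of $T_i$. Each of its vertices has indegree and outdegree $2$.

The edges of $\Gamma$ that enter $h$ with labels $j$ and $j+1$ are both adjacent in $\Lambda_i$ to the edge that leaves $h$ with label $j+2i+1$. So all edges incident with $h$ lie in one component of $\Lambda_i$. As $\Gamma$ is connected, so is $\Lambda_i$, and therefore $\Lambda_i$ is Eulerian.

Fix an edge $a$ leaving the base vertex $o$. An Euler circuit of $\Lambda_i$ starting at $a$ gives a loop $p_i$ at $o$ that begins with $a$ and contains every edge of $\Gamma$. The factors of length two of $p_ia$ are the members of $T_i$, each occurring once. Hence no factor of length two occurs twice in
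\[
p=p_0p_1\cdots p_{k-1}.
\]

We claim that $\V\models p=p^{\omega+1}$. This is clear for $\pv{CR}$. Let $\psi$ be an assignment of the edges in $M$. Two of the $k+1$ prefixes $p_0\cdots p_{i-1}$, $0\leq i\leq k$, have the same image. So $\psi(u)=\psi(uv)$ for a prefix $uv$ of $p$ in which $v$ contains every edge. With $e=\psi(v)^\omega$ we get $\psi(p)\leq_\J e$. Every edge is sent into $M_e$, so $\psi(p)\in M_e$. Thus $\psi(p)$ lies in the $\J$-class of $e$ and is a group element. This proves the claim.

By Lemma~\ref{l:rec}, it remains to recognize $\{p\}$ over each $X\ni o$ with $|X|\leq n+1$. Apply Lemma~\ref{l:count} to the $X$-segments, and let $q$ be a loop at $o$ with $\varphi(q)=\varphi(p)$. Then $p$ and $q$ have the same sequence of unrepeated segments, and the same set of repeated segments. A segment repeated in $p$ has length one, so it is an edge of the forest induced by $X$.

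Both $p$ and $q$ therefore arise from one sequence of unrepeated segments by filling the gaps, including those at the two ends, with paths in this forest. The ends of each gap are prescribed, and a forest has at most one directed path between two vertices. Hence $q=p$.
\end{proof}

\subsection{The case of the Brandt monoid}

\begin{Prop}\label{p:brandt}
Suppose that $B_2^1\in\V\subseteq\pv U\vee\pv{CR}$, where $\pv U$ is locally finite. Then $\V$ is not $n$-local.
\end{Prop}

\begin{proof}
Suppose that $\V$ is $n$-local. Put $r=n+2$ and $A=\{1,\dots,r\}^2$. Regard $A$ as the edge set of a graph on $\mathbb Z/r$, with base vertex $0$, in which $(l,i)$ goes from $l-1$ to $l$. Call $l$ the \emph{column} and $i$ the \emph{value} of this edge. Consider Sapir's substitution
\[
\gamma(i,j)=(1,i)(2,j)(3,i)(4,j)\cdots\qquad(r\text{ letters}).
\]

We first show that $\gamma(A^+)$ is recognized by a member of $\V$. Sending $(l,i)$ to the element $(l-1,l)$ of a Brandt monoid recognizes the nonempty loops at $0$. Such a loop consists of rounds of $r$ edges. It lies in $\gamma(A^+)$ exactly when, in each round, any two columns $l<l'$ of equal parity carry equal values. To test this for $l,l'$, send $(l,i)$ to $(0,i)$, send $(l',i)$ to $(i,0)$, and send the other edges to $1$, in the Brandt monoid on $\{0,\dots,r\}$. The loop passes the test if and only if its image is $(0,0)$.

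Call $u\in A^+$ \emph{isolated} if $\{u\}$ is recognized by a member of $\V$. We claim that if $u$ is isolated, then so is $\gamma(u)$. Let $X\ni0$ have at most $n+1$ vertices, and take $v\notin X$, with $1\leq v<r$. A segment passing through $v$ contains one edge of column $v$ and one of column $v+1$. Let $\pi$ send it to the letter $(i,j)$, where $i$ is the value in the odd one of these columns and $j$ the value in the even one. Let $\pi$ erase all other segments. Then $\pi(\gamma(w))=w$ for all $w$.

Compose $\pi$ with a homomorphism recognizing $\{u\}$, and take the product with a homomorphism recognizing $\gamma(A^+)$. The result recognizes $\{\gamma(u)\}$ over $X$. By Lemma~\ref{l:rec}, some homomorphism into a member of $\V$ separates $\gamma(u)$ from all other loops at $0$. Since the nonempty loops at $0$ are also recognized, the claim follows.

The letter $a=(1,1)$ is isolated, because $B_2^1$ has a nonzero element with square zero. So every $\gamma^t(a)$ is isolated. Now $\gamma(a)$ begins with $a$, and $\gamma^3(a)$ begins with $\gamma^2(a)a$. Hence the words $\gamma^t(a)$ are prefixes of an infinite word in which every prefix occurs infinitely often. Choose prefixes $w_1,w_2,\dots$ such that $w_1$ contains every letter of this infinite word and $w_{i+1}\in w_iA^*w_i$.

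Some $w_i$ and $w_j$ with $i<j$ are $\pv U$-equivalent. Write $w_j=w_izw_i$. Then $\pv U\models w_i=w_i(zw_i)^\omega$. The same holds in $\pv{CR}$, since $c(z)\subseteq c(w_i)$. Thus it holds in $\V$, and no word with prefix $w_i$ is isolated. This is a contradiction.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{t:main}
Let $M$ be a finite monoid that is not completely regular, let $\pv W\subseteq\pv{CR}$ be any pseudovariety, and let $\V=\gen M\vee\pv W$. Then $g\V$ has infinite vertex rank. In particular, $\V$ is not local and $\V*\pv D\neq\mathcal L\V$.
\end{Thm}

\begin{proof}
If $M\notin\pv{DS}$, use Proposition~\ref{p:brandt}. If $\V$ is commutative, use Proposition~\ref{p:com}, with $m$ the index of $M$. In the remaining case, use Proposition~\ref{p:ds}. So $\V$ is not $n$-local for any $n$. The last assertion uses that $\gen M$ contains $\pv{Sl}$, as $M$ is not a group.
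\end{proof}

\begin{Example}
The pseudovariety $\pv J_k$ corresponding to the $k$-piecewise testable languages is generated by one finite monoid~\cite{Vol}, and is not contained in $\pv{CR}$ for $k\geq2$. So, for $k\geq2$, the globals of $\pv J_k$ and of its join with any pseudovariety of groups have infinite vertex rank.
\end{Example}

By Proposition~\ref{p:brandt}, every locally finite local pseudovariety lies in $\pv{DS}$. We do not know whether it must lie in $\pv{CR}$.

\section{The defect of a completely regular monoid}\label{s:defect}

Let $M\in\pv{CR}$ and let $e\in M$ be idempotent, with maximal subgroup $H_e$. For $x,y\in M_e$, put
\[
[x]=exe\in H_e,\qquad \beta(x,y)=([x][y])^{-1}[xy].
\]
We call $\beta$ the \emph{defect}. We say that $M$ is \emph{central} if, for every $e$, the defect takes values in the centre of $H_e$. Assume this, and write the centre additively. By associativity, we may define
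\[
\delta(x,u,y)=\beta(xu,y)-\beta(u,y)=\beta(x,uy)-\beta(x,u).
\]
The following rules are immediate:
\begin{gather}
\begin{aligned}
\delta(x'x,u,y)&=\delta(x',xu,y)+\delta(x,u,y),\\
\delta(x,u,yy')&=\delta(x,u,y)+\delta(x,uy,y'),
\end{aligned}\label{e:add}\\
\beta(mex,y)=\beta(x,y)=\beta(x,yem)\qquad(m\in M_e).\label{e:reset}
\end{gather}
By~\eqref{e:reset}, $\delta(x,u,y)=0$ whenever $u\mathrel\J e$. Induction on $k$ gives
\begin{equation}\label{e:prod}
[a_1\cdots a_k]=[a_1]\cdots[a_k]\,\zeta,\qquad
\zeta=\sum_{i<j}\delta(a_i,\,a_{i+1}\cdots a_{j-1},\,a_j).
\end{equation}
Write $u\approx u'$ if $\delta(x,u,y)=\delta(x,u',y)$ for all $x,y\in M_e$. By~\eqref{e:add}, this is a congruence on $M_e$.

\begin{Defi}
Let $\pv Z$ be the class of central monoids $M\in\pv{CR}$ such that, for all idempotents $e$ and all $x,u,y\in M_e$,
\begin{equation}\label{e:Z}
\delta(x,u^2,y)=\delta(x,u,y),\qquad \delta(u,u,y)=\delta(x,u,u)=0.
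\end{equation}
Let $\pv Z_0$ consist of those $M\in\pv Z$ for which, in addition,
\begin{equation}\label{e:Z0}
\delta(x,uv,y)=\delta(x,vu,y)\qquad(x,u,v,y\in M_e).
\end{equation}
\end{Defi}

Replacing $e$ by $(zxyuvz)^\omega$ turns these conditions, and centrality, into pseudoidentities. Thus $\pv Z$ and $\pv Z_0$ are pseudovarieties. For $M\in\pv Z$ each quotient $M_e/{\approx}$ is a band, and~\eqref{e:Z0} says that it is a semilattice.

\begin{Example}\label{x:Z}
In an orthogroup the defect vanishes, so orthogroups lie in $\pv Z_0$. A finite completely simple semigroup over an abelian group, with an identity adjoined, also lies in $\pv Z_0$, because $\delta(x,u,y)=0$ unless $u=1$. Every finite band of abelian groups lies in $\pv Z$, because $\beta(x,y)$ then depends only on the $\mathcal H$-classes of $x$ and $y$.
\end{Example}

\begin{Example}\label{x:35}
Consider the $4\times4$ matrices over $\mathbb F_2$ of block form
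\[
\begin{pmatrix}1&h&c\\0&\sigma&g\\0&0&1\end{pmatrix},
\]
where $\sigma$ has size $2\times2$. Take the $32$ such matrices with $\sigma=0$. Add the three with $h,c,g$ all zero and $\sigma$ equal to the identity, to
$s=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, or to
$t=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$.
These $35$ matrices form a band of groups of order at most $2$. For $e=\operatorname{diag}(1,0,0,1)$ one finds $\delta(x,u,y)=h(x)\sigma(u)g(y)$. Since $st\neq ts$, this monoid lies in $\pv Z\setminus\pv Z_0$.
\end{Example}

Let $D$ be a subset of an alphabet $A$, let $a,b\in A\setminus D$, and let $f$ map $D^*$ to an abelian group. For $w\in A^*$, define
\[
f_{a,b}(w)=\sum f(u),
\]
where the sum runs over all factorizations $w=w_1aubw_2$ with $u\in D^*$.

\begin{Lemma}\label{l:patterns}
Let $\V\subseteq\pv Z$ be locally finite. Let $q$ be the least common multiple of the orders of all values of the defect in members of $\V$. Then $f_{a,b}$ is $\V$-invariant in each of the following cases:
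\begin{enumerate}
\item $f(u)=\delta(x,\varphi(u),y)$, where $N\in\V$, $x,y\in N_e$, and $\varphi\colon D^*\to N_e$ is a homomorphism;
\item $f(u)$ depends only on $c(u)$, and $qf=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\psi\colon A^*\to N_e$ be a homomorphism, and apply~\eqref{e:prod} to the images of the letters of $w$. The left side is $\V$-invariant. So is the product $[a_1]\cdots[a_k]$, because $H_e\in\V$. Hence the central factor $\zeta_\psi(w)$ is $\V$-invariant.

For $i,j\in\{0,1\}$, extend $\varphi$ to $\psi_{ij}$ by sending $a$ to $ex^i$, $b$ to $y^je$, and the other letters outside $D$ to $e$. If $a=b$, send this letter to $y^jex^i$. Consider the term of $\zeta_{\psi_{ij}}(w)$ given by a factor $dud'$ of $w$, with $d,d'\in A$. It vanishes unless $u\in D^*$. By~\eqref{e:reset}, it can then depend on $i$ only if $d=a$, and on $j$ only if $d'=b$. When $d=a$ and $d'=b$, it equals $\delta(x^i,\varphi(u),y^j)$, which is zero unless $i=j=1$. Therefore
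\[
f_{a,b}=\zeta_{\psi_{11}}-\zeta_{\psi_{10}}-\zeta_{\psi_{01}}+\zeta_{\psi_{00}}.
\]

(2) Apply (1) to a subset $D'\subseteq D$, with $\varphi$ trivial. As $\delta(x,1,y)=\beta(x,y)$, the number of factors $aub$ with $c(u)\subseteq D'$ is $\V$-invariant modulo $q$. By inclusion and exclusion, so is the number of those with $c(u)=D'$.
\end{proof}

\section{Locality inside $\pv Z$}\label{s:cr}

\subsection{Sufficiency}

As in~\cite{JS}, we compare two paths through their $\R$-classes, their $\mathcal L$-classes and a group coordinate. The new point is the treatment of the group coordinate.

Let $\V$ be locally finite, with $\pv{Sl}\subseteq\V\subseteq\pv Z_0$. Let $\Gamma$ be a finite strongly connected graph with at least one edge, and let $C\in\ell\V$ be a quotient of $\Gamma^*$. We use the same symbol for a path and its image in $C$. A path is \emph{full} if it contains every edge. By the theorem of Jones~\cite{Jon}, there is $K\geq1$ such that
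\begin{equation}\label{e:cr}
(xy)^Kx=x\quad\text{in $C$, whenever $x$ is full and $xy$ is a loop.}
\end{equation}
Consequently, extending a full path on the right preserves its $\R$-class, and dually on the left. Moreover, the full loops at $v$ represent the minimum ideal of $C(v)$.

Fix a vertex $o$ and an idempotent $e$ in the minimum ideal of $C(o)$, with maximal subgroup $G$. Choose full paths $r_v\colon o\to v$ and $s_v\colon v\to o$ such that, in $C$,
\[
r_v=er_v,\qquad s_v=s_ve,\qquad r_vs_v=e,\qquad r_o=s_o=e.
\]
To obtain them, multiply arbitrary paths by $e$ and correct $s_v$ by an element of $G$. For a path $w\colon v\to v'$, put $F(w)=r_vws_{v'}\in G$.

\begin{Lemma}\label{l:group}
If $w,w'$ are coterminal and $\V$-equivalent, then $F(w)=F(w')$.
\end{Lemma}

\begin{proof}
For composable paths put $\beta(x,y)=(F(x)F(y))^{-1}F(xy)$. We first compare this with the defect of a local monoid $C(v)$ at its idempotent $s_vr_v$. The map $g\mapsto s_vgr_v$ is an isomorphism from $G$ onto the maximal subgroup of that idempotent. For $x\colon v'\to v$ and $y\colon v\to v''$, put $\hat x=s_vr_{v'}x$ and $\hat y=ys_{v''}r_v$. If $u$ is a loop at $v$, the isomorphism sends $F(xuy)$ to $[\hat xu\hat y]$. The hat may be omitted when $x$ or $y$ is itself a loop at $v$.

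Hence $\beta$ is central and is annihilated by the integer $q$ of Lemma~\ref{l:patterns}. Define $\delta$ from $\beta$ as before. Then~\eqref{e:add} and~\eqref{e:prod} hold for composable paths, with $F$ in place of the brackets. Also,~\eqref{e:Z} and~\eqref{e:Z0} hold whenever the middle variables are loops at one vertex. We deduce three properties.

\smallskip
(i) \emph{The value $\delta(x,u,y)$ depends on $u$ only through its content and ends.} The relation $\approx$ is a congruence on $C$, and the local monoids of the quotient are semilattices. So this follows from the locality of $\pv{Sl}$.

\smallskip
(ii) \emph{If $y,y'$ are coterminal and $c(y),c(y')\subseteq c(u)$, then $\delta(x,u,y)=\delta(x,u,y')$. The dual statement holds in the first variable.} If $z$ is a loop with $c(z)\subseteq c(u)$, then (i),~\eqref{e:add} and~\eqref{e:Z} give
\[
\delta(x,u,z)=\delta(x,uz,z)=\delta(xu,z,z)-\delta(u,z,z)=0.
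\]
Now choose a path $\bar y$ within $c(u)$ from the end of $y$ to the end of $u$. If $y$ is nonempty, one exists because the last edge of $y$ occurs in $u$. Taking $z=y\bar y$ gives $\delta(x,u,y)=-\delta(x,uy,\bar y)$. By (i), the right side is the same for $y$ and $y'$.

\smallskip
(iii) \emph{If $u$ is full, then $\delta(x,u,y)=0$.} Let $x\colon v'\to v$. By~\eqref{e:cr},$r_{v'}xu=g\,r_vu$ for some $g\in G$. So $F(xu)=gF(u)$ and $F(xuy)=gF(uy)$, whence $\beta(xu,y)=\beta(u,y)$.

\smallskip
We next remove from~\eqref{e:prod} the terms $\delta(a,u,b)$ in which $a$ or $b$ occurs in $u$. For each set $D$ of edges, choose a root in each strongly connected component of the spanning subgraph with edge set $D$. Given a path $u$, let $\tau(u)$ be a path within $c(u)$ from the end of $u$ to the root of its component. Choose it to depend only on $c(u)$ and the end of $u$. Dually, let $\iota(u)$ lead to the beginning of $u$ from the root of its component. Both are empty when $u$ is. For edges $a,b$, put
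\begin{align*}
\delta'(x,u,b)&=\delta(x,u,b)+\delta(x,ub,\tau(ub))-\delta(x,u,\tau(u)),\\
\delta''(a,u,b)&=\delta'(a,u,b)+\delta'(\iota(au),au,b)-\delta'(\iota(u),u,b).
\end{align*}

Suppose that $b\in c(u)$. The first two terms of $\delta'$ add up to $\delta(x,u,b\tau(ub))$, and the paths $b\tau(ub)$ and $\tau(u)$ are coterminal. So $\delta'(x,u,b)=0$ by (ii), and hence also $\delta''(a,u,b)=0$.

Suppose that $a\in c(u)$. Then $\tau(au)=\tau(u)$ and $\tau(aub)=\tau(ub)$, so the first two terms of $\delta''$ add up to $\delta'(\iota(au)a,u,b)$. The dual of (ii) again gives $\delta''(a,u,b)=0$.

By (i), $\delta''(a,u,b)$ depends only on $a$, $c(u)$ and $b$, and it is annihilated by $q$. Lemma~\ref{l:patterns}(2) therefore shows that the sum of $\delta''(a,u,b)$ over all factors $aub$ of a path takes equal values on $\V$-equivalent paths.

Let $w,w'\colon v\to v'$, and consider these sums for the path $r_vws_{v'}$. For a fixed occurrence of $a$, the differences $\delta'-\delta$ telescope to $\delta(a,u,\tau(u))$, where $u$ is the whole suffix after $a$. By (iii), this is zero unless the occurrence lies in $s_{v'}$, in which case it does not depend on $w$. Likewise, for a fixed occurrence of $b$, the differences $\delta''-\delta'$ telescope to $\delta'(\iota(u),u,b)$, where $u$ is the whole prefix before $b$. This is zero unless the occurrence lies in $r_v$, in which case it does not depend on $w$.

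It follows that the central factor $\zeta$ in~\eqref{e:prod} is the same for $r_vws_{v'}$ and $r_vw's_{v'}$. The other factor is also the same, because $G\in\V$. Since $F(r_vws_{v'})=F(w)$, and similarly for $w'$, we get $F(w)=F(w')$.
\end{proof}

\begin{Prop}\label{p:suff}
Every nontrivial subpseudovariety of $\pv Z_0$ is local.
\end{Prop}

\begin{proof}
A pseudovariety not containing $\pv{Sl}$ consists of groups, and that case is known. A finite category has finitely many local monoids. So it suffices to treat locally finite $\V$ with $\pv{Sl}\subseteq\V\subseteq\pv Z_0$. We show, for all such $\V$ at once, that every $C\in\ell\V$ satisfies every path identity $w=w'$ of $\V$. The proof is by induction on the size of $c(w)=c(w')$, the case of empty content being trivial. We may assume that the graph $\Gamma$ consists of the edges of $w$, and that $C$ is a quotient of $\Gamma^*$.

Suppose that some edge $t$ lies on no cycle. Then $w=w_1tw_2$ and $w'=w_1'tw_2'$. The paths $w_2,w_2'$ use only vertices reachable from the end of $t$, while $w_1,w_1'$ use none of these. Deleting letters gives $\V\models w_1=w_1'$ and $\V\models w_2=w_2'$, and the induction hypothesis applies.

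We may thus assume that $\Gamma$ is strongly connected. We claim that $w\mathrel\R w'$ in $C$. Let $I_v$ be the set of $\R$-classes of full paths beginning at $v$. By~\eqref{e:cr}, it can be identified with the set of $\R$-classes of the minimum ideal of $C(v)$. If every $I_v$ is a singleton, the claim is clear.

Otherwise $\V$ contains a two-element left zero semigroup with an identity adjoined. Then the edges make their first appearances in the same order in $w$ and $w'$. Let $a$ be the last edge to appear, and let $w_0,w_0'$ be the prefixes before its first occurrence.

Each $N\in\V$ acts on the left on the set of $\R$-classes of its minimum ideal. Let $\pv W\subseteq\V$ be generated by $\pv{Sl}$ and the resulting transformation monoids. Take any assignment $\psi$ in $N$ that sends $a$ to an element $k$ of the minimum ideal. Then
\[
\psi(w_0)k\mathrel\R\psi(w)=\psi(w')\mathrel\R\psi(w_0')k.
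\]
Since $w_0$ and $w_0'$ have the same content, which omits $a$, this gives $\pv W\models w_0=w_0'$.

The category $C$ acts on the sets $I_v$ by left multiplication, and its quotient by the kernel of this action lies in $\ell\pv W$. By the induction hypothesis for $\pv W$, the paths $w_0$ and $w_0'$ act equally. Choosing a full path $az$, we obtain
\[
w\mathrel\R w_0az\mathrel\R w_0'az\mathrel\R w'.
\]
This proves the claim. Dually, $w\mathrel{\mathcal L}w'$.

Let $w,w'\colon v\to v'$. By~\eqref{e:cr}, there are $\lambda,\mu$ with $\lambda r_vw=w=ws_{v'}\mu$. Since $w'$ is $\R$-equivalent and $\mathcal L$-equivalent to $w$, the same equalities hold for $w'$. By Lemma~\ref{l:group},
\[
w=\lambda F(w)\mu=\lambda F(w')\mu=w'.\qedhere
\]
\end{proof}

\subsection{Necessity}

We need the following special case of a result in~\cite{AMSV}: for a finite band $T$, the kernel of the natural map $\mathbb Q[T]\to\mathbb Q[T/\J]$ is a nilpotent ideal. The same then holds over $\mathbb Z$.

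\begin{Prop}\label{p:nec}
If $M\in\pv Z\setminus\pv Z_0$, then $\V=\gen M$ is not local.
\end{Prop}

\begin{proof}
Choose an idempotent and elements $x,y,s,t$ above it with $\delta(x,st,y)\neq\delta(x,ts,y)$. Regard $s,t$ also as letters, and put $f(u)=\delta(x,u,y)$ for $u\in\{s,t\}^*$. Let $f^\circ(u)$ be $f(st)$ if $u$ contains both letters, and $f(u)$ otherwise. By~\eqref{e:Z}, $f^\circ(u)$ depends only on $c(u)$.

The values of $f-f^\circ$ generate a nontrivial finite abelian group, which maps onto the additive group of a prime field $\mathbb F_p$. Let $h\colon\{s,t\}^*\to\mathbb F_p$ be the composite. By Lemma~\ref{l:patterns}, all the functions $h_{a,b}$ are $\V$-invariant.

There are words $v_0,v_1$, both containing $s$ and $t$, with $h(v_0)\neq h(v_1)$. Let $K$ be such that all $K$th powers in $M$ are idempotent. By~\eqref{e:Z}, we may replace $v_0$ and $v_1$ by their $K$th powers.

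For $n\geq3$, let $\Gamma$ have vertices $1,\dots,n$, loops $s_j,t_j$ at each vertex $j$, and edges $z_j\colon j\to j+1$, with $z_n\colon n\to1$. We apply $h$ to words in $s_j,t_j$ by dropping the subscripts. For a path $w$, let
\[
\Phi(w)=\sum h(u_1)\cdots h(u_n),
\]
summed over all occurrences in $w$ of factors $z_nu_1z_1\cdots u_nz_n$ with $u_j\in\{s_j,t_j\}^*$. This function is computed by a finite automaton, so its syntactic category $C$ is finite.

We check that $C(j)\in\V$. A loop $\ell$ at $j$ is a word in $s_j$, $t_j$ and \emph{long letters}, namely the first-return loops that go round the cycle. Fix a context $r\ell r'$. Write $r=r_0r_1$ and $r'=r_1'r_0'$, with $r_1,r_1'\in\{s_j,t_j\}^*$ as long as possible, and treat $r_0,r_0'$ as two further long letters.

Consider a summand of $\Phi(r\ell r')$ that does not come from inside $r_0$ or $r_0'$. Its block $u_j$ lies between two consecutive long letters $a,b$. The product of its factors before $h(u_j)$ depends only on $a$, and the product of those after $h(u_j)$ depends only on $b$. So $\Phi(r\ell r')$ is a constant plus a linear combination of the values $h_{a,b}(r_0r_1\ell r_1'r_0')$, with coefficients independent of $\ell$. It is therefore a $\V$-invariant function of $\ell$. Thus $C(j)$ satisfies the identities of $M$, and $C\in\ell\V$.

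For $\varepsilon\in\{0,1\}^n$, let $\rho_\varepsilon=u_1z_1\cdots u_nz_n$, where $u_j$ is the copy of $v_{\varepsilon_j}$ at the vertex $j$. Put $E=\rho_{(0,\dots,0)}^K$ and $|\varepsilon|=\sum\varepsilon_j$, and consider the loops
\[
w_+=E\prod_{|\varepsilon|\text{ even}}\rho_\varepsilon E,\qquad
w_-=E\prod_{|\varepsilon|\text{ odd}}\rho_\varepsilon E .
\]
Then $\Phi(w_+)-\Phi(w_-)=(h(v_0)-h(v_1))^n\neq0$. It remains to show that $M\models w_+=w_-$ for large $n$, since then $C\notin g\V$.

Fix an assignment of the edges in $M$, and let $e$ be the image of $E$. All edges are sent into $M_e$, and $w_\pm$ is sent to the product of the corresponding elements $[\rho_\varepsilon]$. By~\eqref{e:prod}, $[\rho_\varepsilon]=g\zeta_\varepsilon$ with $\zeta_\varepsilon$ central. Here $g$ is independent of $\varepsilon$, because $v_0$ and $v_1$ are $K$th powers. So we need $\sum(-1)^{|\varepsilon|}\zeta_\varepsilon=0$.

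Contributions independent of $\varepsilon_1$ or of $\varepsilon_n$ cancel in this sum. This leaves the terms of $\zeta_\varepsilon$ whose first edge lies in $u_1z_1$ and whose last edge lies in $u_nz_n$. By~\eqref{e:add}, these add up to
\[
\delta(u_1z_1,\ u_2z_2\cdots u_{n-1}z_{n-1},\ u_nz_n).
\]
Fix $\varepsilon_1$ and $\varepsilon_n$. As a function of its middle argument, this expression extends linearly to $\mathbb Z[T]$, where $T$ is the band $M_e/{\approx}$. The alternating sum of the middle arguments is
\[
\prod_{j=2}^{n-1}\bigl(v_0(s_j,t_j)-v_1(s_j,t_j)\bigr)z_j .
\]
Each factor lies in the kernel of $\mathbb Z[T]\to\mathbb Z[T/\J]$, because $c(v_0)=c(v_1)$. Only finitely many bands $T$ arise, one for each idempotent of $M$. So, for large $n$, the product is zero under every assignment.
\end{proof}

Propositions~\ref{p:suff} and~\ref{p:nec} give the following criterion.

\begin{Thm}\label{t:cr}
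A nontrivial monoid $M\in\pv Z$ generates a local pseudovariety if and only if it satisfies~\eqref{e:Z0}.\qed
\end{Thm}

Thus the completely simple semigroups of Example~\ref{x:Z}, with an identity adjoined, generate local pseudovarieties, whether or not they are orthodox. The completely regular monoid of Example~\ref{x:35} does not.

\begin{Cor}
Let $M$ be a nontrivial finite monoid.
\begin{enumerate}
\item If $M$ is aperiodic, then $\gen M$ is local if and only if $M$ is a band.
\item If the idempotents of $M$ generate an aperiodic submonoid, then $\gen M$ is local if and only if $M$ is an orthogroup.
\item If the subgroups of $M$ are abelian and $\mathcal H$ is a congruence on $M$, then $\gen M$ is local if and only if $M\in\pv Z_0$.
\end{enumerate}
In each case, locality is decidable in polynomial time from the multiplication table of $M$.
\end{Cor}

\begin{proof}
By Theorem~\ref{t:main}, we may assume that $M\in\pv{CR}$. In case (2), a product $x$ of idempotents then satisfies $x=x^{\omega+1}=x^\omega$, so $M$ is an orthogroup. In case (1), $M$ is a band, and in case (3) it is a band of abelian groups. Now apply Example~\ref{x:Z} and Theorem~\ref{t:cr}.
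\end{proof}

\section{Interplay with the bideterministic closure}\label{s:bd}

A marked product $LaL'$ of languages is \emph{bideterministic} if $La$ is a prefix code and $aL'$ is a suffix code~\cite{PT}. Let $\overline\V$ be the least pseudovariety containing $\V$ whose languages are closed under such products.

We use two results of Costa and Escada, for $\V\supseteq\pv{Sl}$. They are stated in~\cite{CE} for semigroups, and pass to monoids by~\cite[Corollary~3.13]{CE}. Here $\pv{RS}$ is the class of monoids whose regular elements form a submonoid.
\begin{enumerate}
\item[(a)] If $\V\subseteq\pv{DS}\cap\pv{RS}$ is local, then so is $\overline\V$~\cite[Theorem~9.4]{CE}.
\item[(b)] If $\pi,\rho$ are finite products of regular pseudowords and $\V\models\pi=\rho$, then $\overline\V\models\pi=\rho$~\cite[Corollary~5.6]{CE}.
\end{enumerate}

\begin{Cor}
If $\V$ is finitely generated and local, then $\overline\V$ is local.
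\end{Cor}

\begin{proof}
If $\V$ consists of groups, then $\overline\V=\V$~\cite[Example~3.7]{CE}. Otherwise, Theorem~\ref{t:main} gives $\pv{Sl}\subseteq\V\subseteq\pv{CR}\subseteq\pv{DS}\cap\pv{RS}$, and (a) applies.
\end{proof}

The hypothesis of finite generation cannot be omitted.

\begin{Thm}\label{t:closure}
The pseudovariety $\V$ defined by
\[
x^\omega s\,y^\omega s^\omega=x^\omega s^\omega y^\omega s^\omega
\]
is local, but $\overline\V$ is not.
\end{Thm}

\begin{proof}
Let $C\in\ell\V$. Form a monoid from the morphisms of $C$ by adjoining $0$ and $1$ and declaring undefined products to be $0$. The category $C$ divides this monoid. Each variable occurs under an $\omega$-power on both sides of the pseudoidentity. So both sides evaluate to $0$, unless all values other than $1$ are loops at one vertex. In that case the two sides agree because $C\in\ell\V$. Hence the monoid lies in $\V$, and $\V$ is local.

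Let $\Gamma$ have edges $a,c\colon1\to2$ and $b,d\colon2\to1$. Substituting $ab$, $cd$, $ad$ for $x$, $y$, $s$, we see that $\V$ satisfies
\begin{equation}\label{e:knast}
(ab)^\omega a\cdot d(cd)^\omega\cdot(ad)^\omega
=(ab)^\omega\cdot(ad)^\omega\cdot(cd)^\omega\cdot(ad)^\omega .
\end{equation}
All displayed factors are regular and $\pv{Sl}\subseteq\V$. So $\overline\V$ satisfies~\eqref{e:knast}, by (b). The finite syntactic category $C$ of the set of loops
\[
(ab)^+ad\,(cd)^+(ad)^+=a\,(ba)^+(dc)^+(da)^+\,d
\]
does not satisfy~\eqref{e:knast}. Thus $C\notin g\overline\V$.

It remains to show that $C\in\ell\overline\V$. First, every language $x_1^+\cdots x_k^+$ with distinct letters $x_i$ is recognized in $\V$. Indeed, each element of its syntactic monoid is idempotent or has square zero, and the defining pseudoidentity holds in both cases. The monoid $C(2)$ is the syntactic monoid of such a language, over the alphabet $\{ba,dc,da,bc\}$. So $C(2)\in\V$.

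The monoid $C(1)$ is the syntactic monoid of $e^+sf^+s^+$, over the alphabet consisting of $e=ab$, $s=ad$, $f=cd$ and $cb$. This language is the marked product of $e^+$ and $f^+s^+$ with marker $s$. The set $e^+s$ is a prefix code. The set $sf^+s^+$ is a suffix code, since $sf$ occurs in its words only at the beginning. Hence the product is bideterministic, and $C(1)\in\overline\V$.
\end{proof}

\end{document}
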